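\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\K}{\mathbb K}
\newcommand{\x}{\mathbf x}
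\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Cyc}{\mathsf C}
\newcommand{\rH}{\widetilde H}

\begin{document}

\title[Connected ideals of weakly chordal graphs]{Connected ideals and higher independence complexes of weakly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{connected ideals, weakly chordal graphs, Betti numbers, regularity, projective dimension, Cohen-Macaulay property}
\subjclass[2020]{05E40, 13F55, 13D02, 05E45}

\begin{abstract}
The connected $t$-subsets of a graph $G$ generate the Stanley-Reisner ideal $J_t(G)$ of its $t$-independence complex. Das, Roy and Saha showed that
\[
\reg(R/J_t(G))=(t-1)\nu_t(G)\quad\text{and}\quad \pd(R/J_t(G))=\bight(J_t(G))
\]
when $G$ is chordal. For every $t\ge3$ we prove both formulas for all weakly chordal graphs, although the second fails for these graphs when $t=2$. For $t\ge4$ we prove them for a still larger class. Both follow from a combinatorial description of the multidegrees of all nonzero Betti numbers. The weakly chordal graphs turn out to be the largest hereditary class on which the regularity formula holds for all $t\ge2$. For $t\ge3$ we also list the weakly chordal graphs for which $J_t(G)$ is Cohen-Macaulay, and show that the Gorenstein ideals among them are complete intersections. This settles two problems that Das, Roy and Saha raised for chordal graphs.
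\end{abstract}

\maketitle

\section{Introduction}

A square-free monomial ideal is determined by a finite set system, and one would like to read its minimal free resolution from that system. In general even the size of the resolution depends on the base field, so exact combinatorial answers require structural hypotheses. The two usual measures of size have simple lower bounds: induced matchings bound the regularity, and the big height bounds the projective dimension. For the edge ideal $I(G)$ of a chordal graph both bounds are exact.

For edge ideals, part of this theory extends to \emph{weakly chordal} graphs, those in which neither the graph nor its complement has an induced cycle of length at least five \cite{Hay85}. The class contains the chordal, co-chordal, chordal bipartite, permutation and distance-hereditary graphs. Woodroofe \cite{Woo} proved that the regularity bound is exact for it. Nguyen and Vu \cite{NV} computed the projective dimension, which can exceed the big height by an arbitrary amount. Mart\'inez-Bernal and Piz\'a-Morales \cite{MP} determined which Betti numbers are nonzero, extending a theorem of Kimura \cite{Kim} on chordal graphs.

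For $t\ge2$, the \emph{$t$-independence complex} $\Ind_t(G)$ consists of the vertex sets that contain no connected set of $t$ vertices. Its Stanley-Reisner ideal $J_t(G)$ is called the \emph{$t$-connected ideal}, and $J_2(G)=I(G)$. When $G$ is chordal, $\Ind_t(G)$ is contractible or homotopy equivalent to a wedge of spheres \cite{DSS}, but it need not be sequentially Cohen-Macaulay \cite{ADGRS}. The ideal $J_t(G)$ has a linear resolution when $G$ is co-chordal \cite{DRSV}, when $G$ is chordal and $t$-gap-free, and when $G$ is gap-free and $t$-claw-free \cite{AJM}. Ghosh and Selvaraja \cite{GS} found further families with linear resolutions.

The work closest to ours is that of Das, Roy and Saha \cite{DRS}, which followed their treatment of the case $t=3$ in \cite{DRSpath}. For chordal $G$ and all $t\ge2$ they proved
\[
\reg(R/J_t(G))=(t-1)\nu_t(G)\quad\text{and}\quad \pd(R/J_t(G))=\bight(J_t(G)),
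\]
where $\nu_t(G)$ is the $t$-induced matching number. They asked which other classes of graphs satisfy these formulas \cite[Question 5.3]{DRS}. Their proofs start from a simplicial vertex, which a weakly chordal graph need not have.

In this article we prove both formulas for a class that we call the \emph{$t$-weakly chordal} graphs (Definition \ref{def:twc}). For $t=3$ these are the weakly chordal graphs, and the class grows strictly with $t$. Our first result is the regularity formula.

\begin{customthm}{\ref{thm:reg}}
Let $t\ge3$ and let $G$ be weakly chordal or, more generally, $t$-weakly chordal. Then $\reg(R/J_t(G))=(t-1)\nu_t(G)$.
\end{customthm}

\noindent The second formula fails for the edge ideal of the $4$-cycle. Among weakly chordal graphs, however, it fails only when $t=2$.

\begin{customthm}{\ref{thm:pd}}
Let $t\ge3$ and let $G$ be weakly chordal or, more generally, $t$-weakly chordal. Then $\pd(R/J_t(G))=\bight(J_t(G))$.
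\end{customthm}

\noindent Both are consequences of Theorem \ref{thm:betti}. That theorem says exactly which multigraded Betti numbers of $J_t(G)$ are nonzero, and it shows that none of them depends on the field. It also extends the wedge-of-spheres theorem of \cite{DSS} for $t\ge3$. In the opposite direction, the next corollary answers \cite[Question 5.3]{DRS} for classes closed under induced subgraphs.

\begin{customcor}{\ref{cor:converse}}
A graph $G$ is weakly chordal if and only if $\reg(R/J_t(H))=(t-1)\nu_t(H)$ for every induced subgraph $H$ of $G$ and every $t\ge2$.
\end{customcor}

\noindent The corresponding class for the projective dimension is that of chordal graphs (Remark \ref{rem:pd}).

Herzog, Hibi and Zheng \cite{HHZ} described the structure of the chordal graphs with Cohen-Macaulay edge ideal. At the end of \cite[Section 4]{DRS}, two problems are left open for chordal graphs and $t\ge3$. One is to find such a description for $J_t(G)$. The other is to decide whether Gorenstein implies complete intersection. We solve both for all weakly chordal graphs. The answer uses four explicit kinds of induced subgraphs, which we call \emph{$t$-cells} (Definition \ref{def:cell}).

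\begin{customthm}{\ref{thm:CM}}
Let $t\ge3$ and let $G$ be a weakly chordal graph whose components all have at least $t$ vertices. Then $J_t(G)$ is Cohen-Macaulay if and only if it is unmixed, if and only if $V(G)$ is a disjoint union of $t$-cells.
\end{customthm}

\begin{customcor}{\ref{cor:gor}}
Let $t\ge3$ and let $G$ be weakly chordal. Then $J_t(G)$ is Gorenstein if and only if it is a complete intersection, if and only if every component of $G$ has at most $t$ vertices.
\end{customcor}

Our induction deletes edges instead of vertices. For $t=2$, edge deletion appears in the work of Meshulam \cite{Mes}, and the idea of deleting a co-pair edge of a weakly chordal graph to study its edge ideal is that of Nguyen and Vu \cite{NV}. For $t\ge3$ the deletion of one edge can remove many generators. Lemma \ref{lem:split} controls all of them at once.

Section \ref{sec:prelim} fixes notation and introduces $t$-weakly chordal graphs. Section \ref{sec:betti} treats the homotopy type and the Betti numbers, and Section \ref{sec:reg} the regularity. Section \ref{sec:pd} contains the projective dimension formula and the Cohen-Macaulay classification. In Section \ref{sec:remarks} we show that linearity does not pass to powers, which answers a question in \cite{GS}, and we pose two questions.

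\section{Preliminaries}\label{sec:prelim}

This section collects our notation and the known results that we use.

\subsection{Graph theory and combinatorics}
Graphs are finite and simple. For $X\subseteq V(G)$ we write $G[X]$ for the induced subgraph and $G\setminus X$ for $G[V(G)\setminus X]$. The set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Neighborhoods are taken in $G$ unless a subscript says otherwise. For an edge $e$, the graph $G-e$ has the same vertices as $G$ and all its edges except $e$.

A nonempty set $X$ is \emph{connected} if $G[X]$ is connected, and we identify components with their vertex sets. If $X\subseteq X'$ are connected, then there are connected sets between them of every intermediate size. Two sets are \emph{separated} if they are disjoint and no edge joins them. A \emph{$t$-induced matching} is a family of pairwise separated connected $t$-sets, and $\nu_t(G)$ is the largest size of such a family. We call $G$ \emph{$t$-gap-free} if $\nu_t(G)=1$, and \emph{gap-free} if $\nu_2(G)=1$.

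We write $\Cyc_n$ for the cycle of length $n$. In this paper a \emph{hole} is an induced cycle of length at least five. The \emph{prism} is the complement of $\Cyc_6$; it consists of two triangles joined by a perfect matching. A weakly chordal graph has no hole and no induced prism.

An edge $\{u,v\}$ is a \emph{co-pair} if there is a partition $N[\{u,v\}]=A\sqcup B$ with $u\in A$ and $v\in B$ such that every vertex of $A$ is adjacent to every vertex of $B$.

\begin{lemma}[\cite{HHM,SS}]\label{lem:copair}
A weakly chordal graph $G$ with at least one edge has a co-pair $e$ such that $G-e$ is weakly chordal.
\end{lemma}

The sources state this for the complementary graph. A \emph{two-pair} is a pair of nonadjacent vertices such that every induced path between them has length two. Every weakly chordal graph that is not complete has a two-pair \cite{HHM}, and joining a two-pair by an edge preserves weak chordality \cite{SS}. If $\{u,v\}$ is a two-pair of the complement of $G$, then $u$ and $v$ lie in different components of the complement of $G[N[\{u,v\}]]$. This gives $A$ and $B$.

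\subsection{\texorpdfstring{$t$}{t}-weakly chordal graphs}
A \emph{split} at an edge $e$ is a pair $(P,Q)$ of disjoint connected sets such that $e$ joins $P$ to $Q$ and no other edge does. We call $P$ and $Q$ its \emph{sides}.

\begin{definition}\label{def:twc}
Let $t\ge3$. An edge $e$ is \emph{$t$-removable} if there is no split $(P,Q)$ at $e$ with
\[
|P|\ge2,\qquad |Q|\ge2,\qquad |P|+|Q|\ge t+1.
\]
A graph is \emph{$t$-weakly chordal} if all its edges can be deleted one at a time so that each is $t$-removable at the moment of its deletion.
\end{definition}

\begin{lemma}\label{lem:class}
Let $t\ge3$. Every weakly chordal graph is $t$-weakly chordal. Every induced subgraph of a $t$-weakly chordal graph is $t$-weakly chordal.
\end{lemma}

\begin{proof}
Let $\{u,v\}$ be a co-pair with partition $A\sqcup B$. Suppose that $(P,Q)$ is a split at it with $u\in P$, $v\in Q$ and $|P|,|Q|\ge2$. Choose a neighbor $p\in P$ of $u$ and a neighbor $q\in Q$ of $v$. Since $p$ is not adjacent to $v$, we have $p\in B$, and likewise $q\in A$. Then $\{p,q\}$ is a second edge between $P$ and $Q$, a contradiction. So co-pairs are $t$-removable, and Lemma \ref{lem:copair} gives the first assertion. A split in an induced subgraph is a split in the whole graph, so a deletion order restricts to every induced subgraph.
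\end{proof}

\begin{example}\label{ex:class}
An edge is $3$-removable exactly when it is not the middle edge of an induced path on four vertices. Hayward \cite{Hay96} showed that the graphs which can be built by adding such edges are precisely the weakly chordal graphs, and Definition \ref{def:twc} is modeled on his theorem.

A $t$-weakly chordal graph is clearly $(t+1)$-weakly chordal. A split in $\Cyc_n$ omits at least one vertex, and it follows that $\Cyc_n$ is $t$-weakly chordal exactly when $n\le t+1$. An edge at a simplicial vertex is always $t$-removable, so the class is closed under adding simplicial vertices. For instance, it contains every unicyclic graph whose cycle has length at most $t+1$.
\end{example}

\subsection{The complex \texorpdfstring{$\Ind_t(G)$}{Ind t(G)} and its ideal}
Let $\K$ be a field, $R=\K[V(G)]$ and $\x_C=\prod_{x\in C}x$. Then
\[
J_t(G)=\langle \x_C\mid C\text{ is a connected $t$-set}\rangle .
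\]
If $G$ has no vertices, then $\Ind_t(G)=\{\emptyset\}$, which we regard as the sphere $S^{-1}$. If $D$ is a connected $(t-1)$-set, then no face containing $D$ meets $N(D)$. Hence
\begin{equation}\label{eq:link}
\operatorname{link}_{\Ind_t(G)}(D)=\Ind_t(G\setminus N[D]).
\end{equation}
The minimal primes of $J_t(G)$ are generated by the complements of the facets of $\Ind_t(G)$. The \emph{big height} $\bight(J_t(G))$ is the largest size of such a complement, and $J_t(G)$ is unmixed exactly when $\Ind_t(G)$ is pure.

\subsection{Some algebraic invariants}
For $W\subseteq V(G)$, let $\beta_{i,W}$ denote the $i$-th Betti number in multidegree $\x_W$. All Betti numbers of $R/J_t(G)$ occur in such degrees, and Hochster's formula \cite[Corollary 5.12]{MS} gives
\begin{equation}\label{eq:hochster}
\beta_{i,W}(R/J_t(G))=\dim_\K\rH_{|W|-i-1}(\Ind_t(G[W]);\K).
\end{equation}
The regularity and the projective dimension are the largest values of $|W|-i$ and of $i$ for which this number is nonzero. By \cite[Proposition 1.2.13 and Theorem 1.3.3]{BH},
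\begin{equation}\label{eq:bight}
\pd(R/J_t(G))\ge\bight(J_t(G)).
\end{equation}
For a proper monomial ideal $I\subset R$, put $\Omega(I)=\{F\subseteq V(G)\mid \x_{V(G)\setminus F}\in I\}$. By \cite[Theorem 1.34]{MS},
\begin{equation}\label{eq:koszul}
\beta_{3,V(G)}(R/I)=\dim_\K\rH_1(\Omega(I);\K).
\end{equation}

\subsection{Two topological facts}
We write $\Sigma$ for suspension. The following facts are standard; for the second, see \cite[Example 0.14 and Proposition 0.18]{Hat}.

\begin{lemma}\label{lem:top}
Let $\Gamma$ be a finite simplicial complex.
\begin{enumerate}
\item[(i)] If the link of a nonempty face $D$ is a cone, then $\Gamma$ collapses onto the subcomplex of faces that do not contain $D$.
\item[(ii)] Let $\Gamma$ be connected, and let $\Delta_1,\dots,\Delta_k$ be contractible complexes with $\Delta_i\cap\Delta_j\subseteq\Gamma$ for $i\ne j$. Suppose that each $\Delta_i\cap\Gamma$ has a vertex and that its inclusion in $\Gamma$ is null-homotopic. Then
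\[
\Gamma\cup\Delta_1\cup\dots\cup\Delta_k\simeq\Gamma\vee\bigvee_{i=1}^k\Sigma(\Delta_i\cap\Gamma).
\]
\end{enumerate}
\end{lemma}

\section{Homotopy Type and Betti Numbers}\label{sec:betti}

In this section $t\ge3$. We determine how $\Ind_t(G)$ changes when a $t$-removable edge is deleted, and we use the answer to locate the nonzero Betti numbers.

\medskip
\noindent\textbf{Notation.} For an edge $e$, let $\B_e$ be the family of $t$-sets that are connected in $G$ but not in $G-e$. For $C\in\B_e$, the two components of $(G-e)[C]$ form a split at $e$. Let $\mu(C)$ be the size of its smaller side.

\begin{lemma}\label{lem:bridge}
Let $e$ be a $t$-removable edge of a graph $G$.
\begin{enumerate}
\item[(i)] The faces of $\Ind_t(G-e)$ that are not in $\Ind_t(G)$ are the sets $C\cup F$ with $C\in\B_e$ and $F\in\Ind_t(G\setminus N[C])$.
\item[(ii)] Each $C\in\B_e$ has a $(t-1)$-subset $D$ that is connected in $G$, meets $e$ and satisfies $N[D]=N[C]$. It can be chosen so that every other $C'\in\B_e$ containing $D$ has $\mu(C')<\mu(C)$.
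\item[(iii)] Every $t$-induced matching of $G-e$ is a $t$-induced matching of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The listed sets are clearly faces of $\Ind_t(G-e)$ and not of $\Ind_t(G)$. Conversely, let $X$ be such a face. Then $G[X]$ has a component $C$ with $|C|\ge t$. In $G-e$ this component falls into the two sides of a split at $e$, each with at most $t-1$ vertices. If $|C|\ge t+1$, both sides have at least two vertices, contrary to removability. So $C\in\B_e$, and $X\setminus C$ is a face of $\Ind_t(G\setminus N[C])$.

(ii) Let $P$ and $Q$ be the sides of $C$, with $|P|\ge|Q|$. Write $e=\{u,v\}$ with $u\in P$ and $v\in Q$. Since $t\ge3$, we have $|P|\ge2$. If some $w\in N(C)$ had no neighbor in $P$, then $(P,Q\cup\{w\})$ would be a forbidden split. Hence
\[
N(C)\subseteq N(P).
\]
If $Q=\{v\}$, put $c=v$. Otherwise let $c\ne v$ be a leaf of a spanning tree of $G[Q]$. Then $D=C\setminus\{c\}$ is connected, contains $P$ and contains a neighbor of $c$. Therefore $N[D]=N[C]$.

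Now let $C'=D\cup\{w\}\in\B_e$ with $w\ne c$. Since $v\in C'$, we have $c\ne v$. The vertex $w$ lies in $N(C)\subseteq N(P)$, so the sides of $C'$ are $P\cup\{w\}$ and $Q\setminus\{c\}$. Thus $\mu(C')=\mu(C)-1$.

(iii) If $e$ joined two members of the matching, they would form a split at $e$ with both sides of size $t$.
\end{proof}

The next lemma is the basis of both the regularity formula and the projective dimension formula.

\begin{lemma}\label{lem:split}
If $e$ is a $t$-removable edge of a graph $G$, then
\[
\Ind_t(G)\simeq\Ind_t(G-e)\vee\bigvee_{C\in\B_e}\Sigma^{t-1}\Ind_t(G\setminus N[C]).
\]
\end{lemma}

\begin{proof}
Write $\B_e=\{C_1,\dots,C_k\}$ with $\mu(C_1)\le\dots\le\mu(C_k)$. Choose $D_i=C_i\setminus\{c_i\}$ as in Lemma \ref{lem:bridge}(ii). Then $D_i\subseteq C_j$ implies $j\le i$, and in particular the sets $D_i$ are distinct. Put
\[
L_i=\Ind_t(G\setminus N[C_i]),\qquad
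\F_i=\{D_i\cup F\mid F\in L_i\}\cup\{C_i\cup F\mid F\in L_i\}.
\]
For $X\in\F_i$, the unique component of $G[X]$ that meets $e$ is $D_i$ or $C_i$. So the families $\F_i\subseteq\Ind_t(G-e)$ are pairwise disjoint.

Let $X$ be a face of $\Ind_t(G-e)$ containing $D_i$. If $X\in\Ind_t(G)$, then $X\in\F_i$ by \eqref{eq:link} and the equality $N[D_i]=N[C_i]$. Otherwise $X=C_j\cup F$ with $F\in L_j$, by Lemma \ref{lem:bridge}(i). As $D_i$ is connected in $G$ and meets $e$, it lies in $C_j$, and so $j\le i$. It follows that
\[
\Gamma_i=\Ind_t(G-e)\setminus(\F_1\cup\dots\cup\F_i)
\]
is the subcomplex of faces that contain none of $D_1,\dots,D_i$. It also follows that the faces of $\Gamma_{i-1}$ containing $D_i$ are exactly the members of $\F_i$. Thus the link of $D_i$ in $\Gamma_{i-1}$ is the cone over $L_i$ with apex $c_i$.

By Lemma \ref{lem:top}(i), the complex $\Gamma_0=\Ind_t(G-e)$ collapses onto $\Gamma=\Gamma_k$. So the inclusion $\Gamma\subseteq\Ind_t(G-e)$ is a homotopy equivalence. Every pair of vertices is a face of $\Ind_t(G-e)$, and hence $\Gamma$ is connected.

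Let $\Delta_i$ be the join of $L_i$ with the full simplex on $D_i$. It is contractible, and Lemma \ref{lem:bridge}(i) gives
\[
\Ind_t(G)=\Gamma\cup\Delta_1\cup\dots\cup\Delta_k.
\]
Consider a face $D'\cup F$ with $D'\subsetneq D_i$ and $F\in L_i$. A connected subset of it that meets $e$ lies in $D'$, so this face contains no $D_j$. Therefore
\[
\Delta_i\cap\Gamma=\partial D_i*L_i\cong\Sigma^{t-2}L_i,
\]
where $\partial D_i$ is the boundary of the simplex on $D_i$. The other faces of $\Delta_i$ lie in $\F_i$, so $\Delta_i\cap\Delta_j\subseteq\Gamma$ for $i\ne j$.

The inclusion of $\Delta_i\cap\Gamma$ in $\Ind_t(G-e)$ factors through $\Delta_i$, so it is null-homotopic. Since $\Gamma\subseteq\Ind_t(G-e)$ is a homotopy equivalence, the inclusion of $\Delta_i\cap\Gamma$ in $\Gamma$ is null-homotopic too. Lemma \ref{lem:top}(ii) finishes the proof.
\end{proof}

\begin{example}
Let $t=3$, let $G$ be the cycle $x_1x_2x_3x_4$, and let $e=\{x_1,x_4\}$. Then $\B_e$ consists of $\{x_1,x_2,x_4\}$ and $\{x_1,x_3,x_4\}$. Each has closed neighborhood $V(G)$ and contributes $\Sigma^2S^{-1}=S^1$. The path $G-e$ contributes one more circle. This agrees with the fact that $\Ind_3(G)$ is the $1$-skeleton of a tetrahedron.
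\end{example}

A \emph{$t$-frame of size $k$} in $G$ is a $t$-induced matching $\{C_1,\dots,C_k\}$ together with connected $(t-1)$-sets $D_j\subset C_j$. Its \emph{core} is $D=D_1\cup\dots\cup D_k$. The frame is \emph{dominating} if $N[D]=V(G)$. We allow $k=0$.

\begin{theorem}\label{thm:betti}
Let $t\ge3$ and let $G$ be $t$-weakly chordal.
\begin{enumerate}
\item[(i)] The complex $\Ind_t(G)$ is contractible or homotopy equivalent to a wedge of spheres.
\item[(ii)] We have $\beta_{i,W}(R/J_t(G))\ne0$ if and only if $|W|-i=(t-1)k$ for an integer $k$ such that $G[W]$ has a dominating $t$-frame of size $k$.
\item[(iii)] The multigraded Betti numbers of $R/J_t(G)$ do not depend on $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) together with the following claim, by induction on the number of edges.

\medskip
\noindent\textbf{Claim.} If $\rH_d(\Ind_t(G);\K)\ne0$, then $G$ has a dominating $t$-frame of some size $k$ with $d+1=(t-1)k$.
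\medskip

If $G$ has vertices but no edges, then $\Ind_t(G)$ is a simplex. If $G$ has no vertices, then $d=-1$ and the empty frame is dominating. Otherwise let $e$ be the first edge of a deletion order. The graphs $G-e$ and $G\setminus N[C]$, for $C\in\B_e$, are $t$-weakly chordal and have fewer edges. So Lemma \ref{lem:split} gives (i), and it leaves two cases for the claim.

\noindent\textbf{Case I.} $\rH_d(\Ind_t(G-e);\K)\ne0$. By induction $G-e$ has a dominating $t$-frame of the required size. By Lemma \ref{lem:bridge}(iii) it is a $t$-frame of $G$, and it is still dominating.

\noindent\textbf{Case II.} $\rH_{d-(t-1)}(\Ind_t(G\setminus N[C]);\K)\ne0$ for some $C\in\B_e$. By induction $G\setminus N[C]$ has a dominating $t$-frame of size $k-1$, where $d+1=(t-1)k$. Add to it the set $C$, with the subset $D$ from Lemma \ref{lem:bridge}(ii). Since $N[D]=N[C]$, the result is a dominating $t$-frame of $G$. This proves the claim.

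Conversely, suppose that $G$ has a dominating $t$-frame $\{C_1,\dots,C_k\}$ with core $D$. Then $\partial C_1*\dots*\partial C_k$ is a sphere of dimension $(t-1)k-1$ inside $\Ind_t(G)$, and $D$ occurs in its fundamental cycle. Every vertex outside $D$ has a neighbor in some $D_j$, so $D$ is a facet of $\Ind_t(G)$. Hence this cycle is not a boundary, and $\rH_{(t-1)k-1}(\Ind_t(G);\K)\ne0$.

By Lemma \ref{lem:class}, all of this applies to every $G[W]$. Now (ii) follows from \eqref{eq:hochster}, and (iii) follows from (i) and \eqref{eq:hochster}.
\end{proof}

\begin{remark}
The values of the Betti numbers can be computed recursively. For a $t$-removable edge $e$, Lemma \ref{lem:split} and \eqref{eq:hochster} give
\[
\beta_{i,W}(R/J_t(G))=\beta_{i,W}(R/J_t(G-e))+\sum_{\substack{C\in\B_e\\ C\subseteq W}}\beta_{i-1-|N(C)\cap W|,\;W\setminus N[C]}(R/J_t(G)).
\]
\end{remark}

\section{Castelnuovo-Mumford Regularity and Linearity}\label{sec:reg}

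We now derive the regularity formula and show how far it can extend.

\begin{theorem}\label{thm:reg}
Let $t\ge3$ and let $G$ be weakly chordal or, more generally, $t$-weakly chordal. Then $\reg(R/J_t(G))=(t-1)\nu_t(G)$.
\end{theorem}

\begin{proof}
A $t$-frame in an induced subgraph of $G$ has size at most $\nu_t(G)$. So Theorem \ref{thm:betti}(ii) gives the upper bound. For the lower bound, let $W$ be the union of a largest $t$-induced matching. Choosing a connected $(t-1)$-subset of each member gives a dominating $t$-frame of $G[W]$ of size $\nu_t(G)$.
\end{proof}

\begin{corollary}
Let $t\ge3$ and let $G$ be $t$-weakly chordal with $J_t(G)\ne0$. The resolution of $J_t(G)$ is linear precisely when $G$ is $t$-gap-free.
\end{corollary}

The obstructions to a further extension come from cycles.

\begin{lemma}\label{lem:cycle}
Let $t\ge2$ and $n\in\{t+2,t+3\}$. Then $\beta_{3,V(\Cyc_n)}(R/J_t(\Cyc_n))\ne0$.
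\end{lemma}

\begin{proof}
The facets of $\Omega(J_t(\Cyc_n))$ are the sets of $n-t$ consecutive vertices. For $n=t+2$ this complex is the cycle itself. For $n=t+3\ge5$, each pair $\{x_j,x_{j+2}\}$ lies in exactly one triangle, so the complex collapses onto the cycle. Now apply \eqref{eq:koszul}.
\end{proof}

\begin{corollary}\label{cor:converse}
A graph $G$ is weakly chordal if and only if $\reg(R/J_t(H))=(t-1)\nu_t(H)$ for every induced subgraph $H$ of $G$ and every $t\ge2$.
\end{corollary}

\begin{proof}
For weakly chordal graphs the equality is Theorem \ref{thm:reg} when $t\ge3$, and \cite[Theorem 14]{Woo} when $t=2$. For the converse, let $n\ge5$. If $H=\Cyc_n$, take $t=n-3$. Then $\nu_t(H)=1$, while $\reg(R/J_t(H))\ge n-3=t$ by Lemma \ref{lem:cycle}. If $H$ is the complement of $\Cyc_n$, take $t=2$. Then $\nu_2(H)=1$ and $\Ind_2(H)$ is a circle, so $\reg(R/J_2(H))\ge2$.
\end{proof}

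Several of the known families with linear resolutions consist of gap-free graphs that need not be weakly chordal \cite{AJM,GS}. A short separate argument decides the regularity formula for all gap-free graphs in terms of the edge ideal.

\begin{proposition}\label{prop:gapfree}
Let $2\le s\le t$, and let $G$ be any $s$-gap-free graph with $J_t(G)\ne0$. Then
\[
\reg(R/J_t(G))=\max\{t-1,\ \reg(R/J_s(G))\}.
\]
In particular, if $G$ is gap-free, then $J_t(G)$ has a linear resolution if and only if $\reg(R/I(G))\le t-1$.
\end{proposition}

\begin{proof}
Let $H$ be an induced subgraph of $G$. If $Y\subseteq V(H)$ is connected and $|Y|\ge s$, then $H\setminus N_H[Y]$ has no connected $s$-set. So the faces of $\Ind_t(H)$ outside $\Ind_s(H)$ are the sets $Y\cup F$, where $Y$ is connected, $s\le|Y|\le t-1$, and $F$ is an arbitrary subset of $V(H)\setminus N_H[Y]$. The face determines $Y$.

Filter the relative chain complex of $(\Ind_t(H),\Ind_s(H))$ by $|Y|$. The associated graded complex has one summand for each $Y$, namely a shift of the augmented chain complex of the full simplex on $V(H)\setminus N_H[Y]$. This summand is exact unless $N_H[Y]=V(H)$, and in that case it is concentrated in degree $|Y|-1\le t-2$. Thus the relative homology vanishes in degrees at least $t-1$, and
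\[
\rH_d(\Ind_s(H);\K)\cong\rH_d(\Ind_t(H);\K)\qquad\text{for all }d\ge t-1.
\]
By \eqref{eq:hochster}, the numbers $\beta_{i,W}$ of $R/J_s(G)$ and $R/J_t(G)$ agree whenever $|W|-i\ge t$. Since $J_t(G)\ne0$, we also have $\reg(R/J_t(G))\ge t-1$. The formula follows.
\end{proof}

\section{Projective Dimension and Cohen-Macaulay Property}\label{sec:pd}

In this section we obtain the projective dimension from Theorem \ref{thm:betti}. We then describe the weakly chordal graphs whose connected ideal is Cohen-Macaulay or Gorenstein.

\begin{theorem}\label{thm:pd}
Let $t\ge3$ and let $G$ be weakly chordal or, more generally, $t$-weakly chordal. Then $\pd(R/J_t(G))=\bight(J_t(G))$.
\end{theorem}

\begin{proof}
Suppose that $\beta_{i,W}(R/J_t(G))\ne0$. By Theorem \ref{thm:betti}(ii), the graph $G[W]$ has a dominating $t$-frame whose core $D$ has $|W|-i$ vertices. Hence $i=|W\setminus D|\le|N(D)|$. Every component of $G[D]$ has exactly $t-1$ vertices. So $D$ is a face of $\Ind_t(G)$, and every facet containing it misses $N(D)$. Thus $i\le\bight(J_t(G))$. The reverse inequality is \eqref{eq:bight}.
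\end{proof}

\begin{corollary}\label{cor:unmixed}
For $t\ge3$ and a $t$-weakly chordal graph $G$, the ideal $J_t(G)$ is Cohen-Macaulay precisely when it is unmixed.
\end{corollary}

\begin{proof}
By the Auslander-Buchsbaum formula, $R/J_t(G)$ is Cohen-Macaulay exactly when its projective dimension equals the height of $J_t(G)$.
\end{proof}

\begin{remark}\label{rem:pd}
For $t\ge2$, the minimal primes of $J_t(\Cyc_{t+2})$ are generated by the pairs of nonadjacent vertices. So the big height is $2$, while the projective dimension is at least $3$ by Lemma \ref{lem:cycle}. This has three consequences. Theorem \ref{thm:pd} does not extend to weakly chordal graphs with $t=2$. The cycle length $t+1$ allowed in Example \ref{ex:class} cannot be raised to $t+2$. Finally, by \cite{DRS}, a graph is chordal if and only if the projective dimension formula holds for all its induced subgraphs and all $t\ge2$.
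\end{remark}

For the rest of the section fix $t\ge3$. Components with fewer than $t$ vertices contribute no generator to $J_t(G)$, so they can be discarded.

\medskip
\noindent\textbf{Notation.} For $X\subseteq V(G)$, let $\alpha(X)$ be the largest size of a face of $\Ind_t(G[X])$. This number is additive over the components of $G[X]$. A set $W$ with $|W|\ge t$ is \emph{$t$-complete} if all its $t$-subsets are connected, that is, if $\alpha(W)=t-1$. We then put $r(W)=|W|-t+1$. A \emph{port} of $W$ is a vertex of $W$ with a neighbor outside $W$. The \emph{house} is the cycle $z,a,a^*,b^*,b$ with the single chord $\{a,b\}$, and $z$ is its \emph{roof}.

\begin{definition}\label{def:cell}
A set $W\subseteq V(G)$ is a \emph{$t$-cell} of $G$ if one of the following holds.
\begin{enumerate}
\item[(a)] $W$ is a $t$-complete component of $G$.
\item[(b)] $G[W]$ is a path on $t$ vertices, and the only port is one of its ends.
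\item[(c)] $t=4$, $G[W]$ is a house, and the only port is its roof.
\item[(d)] $t=3$, $G[W]$ is a complete graph on at least three vertices with a matching deleted, the ports are pairwise adjacent, and each port is an end of a deleted edge.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cell}
A $t$-cell $W$ is $t$-complete and has at least $t-1$ vertices that are not ports. Every facet of $\Ind_t(G)$ meets $W$ in exactly $t-1$ vertices.
\end{lemma}

\begin{proof}
The first sentence is checked by inspection. In case (d), the deleted edges match the ports to distinct non-ports, so at least half of the vertices are non-ports. Inspection also shows that a connected set $Y\subseteq W$ that contains a port and has at most $t-2$ vertices has exactly $r(W)$ neighbors in $W$.

It remains to enlarge any face $F$ with $|F\cap W|\le t-2$. Such a face contains at most one port of $W$. If it contains none, put $Y=\emptyset$ and choose a non-port $w\in W\setminus F$. If it contains a port $z$, let $Y$ be the component of $z$ in $G[F\cap W]$. Then $W\setminus N(Y)$ has $t-1$ vertices, so it contains a vertex $w\notin F$. This vertex is not a port, because any port other than $z$ is adjacent to $z$.

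In both cases, $((F\cap W)\setminus Y)\cup\{w\}$ has at most $t-1$ vertices, contains no port and is separated from $Y$. It is therefore separated from the rest of $F$, and $F\cup\{w\}$ is a face.
\end{proof}

We need three more lemmas. The first lets a co-pair take the role that a simplicial vertex has in \cite{DRS}.

\begin{lemma}\label{lem:drop}
Let $\{u,v\}$ be a co-pair and let $C\supsetneq\{u,v\}$ be connected. Then one of $C\setminus\{u\}$ and $C\setminus\{v\}$ is connected and has closed neighborhood $N[C]$.
\end{lemma}

\begin{proof}
Let $A\sqcup B$ be the partition of $N[\{u,v\}]$. The set $C$ contains a third vertex $a$ of $A\cup B$, and by symmetry we may assume $a\in A$. Then $\{a,v\}$ is an edge and $N[u]\subseteq A\cup B\subseteq N[\{a,v\}]$. Both assertions follow for $C\setminus\{u\}$.
\end{proof}

The second is in the spirit of Hayward's results on minimal separators \cite{Hay85}. We include a proof.

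\begin{lemma}\label{lem:dom}
Let $K$ and $K'$ be separated connected sets in a weakly chordal graph, and let $T\subseteq N(K)\cap N(K')$. Then $T\subseteq N(X)$ for some connected $X\subseteq K$ with $|X|\le2$.
\end{lemma}

\begin{proof}
Take a minimal connected $X\subseteq K$ with $T\subseteq N(X)$, and suppose that $|X|\ge3$. For each non-cut vertex $x$ of $G[X]$, minimality gives $s_x\in T$ whose only neighbor in $X$ is $x$.

Let $x\ne y$ be non-cut vertices, and extend a shortest path from $x$ to $y$ in $G[X]$ by $s_x$ and $s_y$. If $s_x$ and $s_y$ were not adjacent, a shortest path between them with interior in $K'$ would complete a hole. So they are adjacent. The resulting cycle is induced, so it has length four, and $x$ is adjacent to $y$.

Two vertices at maximum distance in $G[X]$ are non-cut vertices. Hence $X$ is a clique, and none of its vertices is a cut vertex. Any three vertices $x,y,z\in X$ then induce a prism with $s_x,s_y,s_z$, a contradiction.
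\end{proof}

The third recognizes cells by a numerical condition.

\begin{lemma}\label{lem:shape}
Let $G$ be weakly chordal, let $W$ be $t$-complete, and put $r=r(W)$. Suppose that
\begin{equation}\label{eq:star}
|W\cap N(Y\cup\{p\})|\le r
\end{equation}
for every connected $Y\subseteq W$ with $|Y|\le t-2$ and every $p\in N(Y)\setminus W$. Then:
\begin{enumerate}
\item[(i)] every port has exactly $r$ neighbors in $W$;
\item[(ii)] if the ports are pairwise adjacent, then $W$ is a $t$-cell;
\item[(iii)] $N(K)$ is a clique for every component $K$ of $G\setminus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected $Y\subseteq W$ with $|Y|\le t-1$ has at least $r$ neighbors in $W$. Otherwise $W\setminus N(Y)$ would have a $t$-subset containing $Y$, and this subset would be disconnected. If $|Y|=t-1$, there are only $r$ other vertices in $W$. Together with \eqref{eq:star}, this gives
\begin{equation}\label{eq:exact}
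|W\cap N(Y)|=r\quad\text{if $Y\subseteq W$ is connected, contains a port, and $|Y|\le t-1$.}
\end{equation}
This proves (i). Comparing \eqref{eq:star} and \eqref{eq:exact} for $|Y|=1$ also shows that $N(p)\cap W$ is a clique for every $p\notin W$.

If there are no ports, then $W$ is of type (a) and (iii) is trivial. So let $z$ be any port. Put $L=W\cap N(z)$ and $M=W\setminus N[z]$, so that $|L|=r$ and $|M|=t-2$.

\noindent\textbf{Case I.} $t=3$. As $W$ is $3$-complete, each of its vertices has at most one non-neighbor in $W$. So $G[W]$ is a complete graph with a matching deleted. Since $|M|=1$, the port $z$ is an end of a deleted edge.

\noindent\textbf{Case II.} $t\ge4$ and $r=1$. Starting from $\{z\}$, repeatedly add the unique neighbor in $W$ given by \eqref{eq:exact}. This shows that $G[W]$ is a path on $t$ vertices with end $z$.

\noindent\textbf{Case III.} $t\ge4$ and $r\ge2$. By \eqref{eq:exact} for $\{z,a\}$, each $a\in L$ has exactly one neighbor $a^*$ in $M$. By \eqref{eq:exact} for $\{z,a,b\}$, distinct $a,b\in L$ have $a^*\ne b^*$. The $t$-set $M\cup\{z,a\}$ is connected, and only one edge joins $\{z,a\}$ to $M$, so $M$ is connected. Lemma \ref{lem:dom} with $K=M$, $K'=\{z\}$ and $T=L$ now shows that $L=\{a,b\}$ and that $a^*$ is adjacent to $b^*$.

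By \eqref{eq:exact}, the only neighbors of $\{z,a,a^*\}$ in $W$ are $b$ and $b^*$. So $b^*$ is the only neighbor of $a^*$ in $M$, and symmetrically. Hence $M=\{a^*,b^*\}$ and $t=4$. The cycle $z,a,a^*,b^*,b$ must have a chord, and $\{a,b\}$ is the only possibility. So $G[W]$ is a house with roof $z$. A house has only one roof, so $z$ is the only port.

These cases prove (ii), since the ends of the path in Case II are not adjacent.

Suppose that (iii) fails for $K$. Among all paths $z,p_1,\dots,p_k,z'$ with interior in $K$ and with distinct nonadjacent ends in $W$, choose one with $k$ least. It is induced, and $k\ge2$ because $N(p_1)\cap W$ is a clique. As there are two ports, Case III does not occur. In Case II the ports are the two ends of the path $G[W]$, and the two paths form a hole. So $t=3$.

Every vertex of $W\setminus\{z,z'\}$ is adjacent to both $z$ and $z'$. Since there is no hole, it also has a neighbor among the $p_j$. Take such a vertex $w$. It is a port, so it has a non-neighbor $w'\in W\setminus\{z,z'\}$, which also has a neighbor among the $p_j$. By the minimality of $k$, after exchanging $w$ and $w'$ if necessary, the only such neighbor of $w$ is $p_1$ and the only such neighbor of $w'$ is $p_k$. The cycle $w,p_1,\dots,p_k,z'$ is then induced, so $k=2$. Now the triangles $\{z,w,p_1\}$ and $\{w',z',p_2\}$ induce a prism, a contradiction.
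\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:CM}
Let $t\ge3$ and let $G$ be a weakly chordal graph whose components all have at least $t$ vertices. Then $J_t(G)$ is Cohen-Macaulay if and only if it is unmixed, if and only if $V(G)$ is a disjoint union of $t$-cells.
\end{theorem}

\begin{proof}
The first equivalence is Corollary \ref{cor:unmixed}. If $V=V(G)$ is a disjoint union of $t$-cells, then $\Ind_t(G)$ is pure by Lemma \ref{lem:cell}. Assume conversely that $\Ind_t(G)$ is pure. We use induction on $|V|$, the case $V=\emptyset$ being trivial.

Choose a co-pair and a connected $(t-1)$-set $D$ containing it. Put
\[
S=N(D),\qquad W_0=N[D],\qquad U=V\setminus W_0.
\]
The set $W_0$ is connected and has at least $t$ vertices. For $s\in S$, Lemma \ref{lem:drop} gives a connected $(t-1)$-set $D_s\subseteq D\cup\{s\}$ with $N[D_s]=W_0\cup N(s)$. Apply \eqref{eq:link} to $D$ and $D_s$. Since $\Ind_t(G)$ is pure, so is $\Ind_t(G[U])$, and
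\begin{equation}\label{eq:alpha}
\alpha(U\setminus N(s))=\alpha(U)=\alpha(V)-(t-1)\qquad\text{for all }s\in S.
\end{equation}

\medskip
\noindent\textbf{Claim 1.} Let $s\in S$ and $Q\subseteq U\cap N(s)$. Every component $K$ of $G[U\setminus Q]$ that contains a neighbor of $s$ has at least $t$ vertices.

\smallskip
\noindent\emph{Proof of Claim 1.} Otherwise $\alpha(K\setminus N(s))<|K|=\alpha(K)$. Adding over the components of $G[U\setminus Q]$ gives $\alpha(U\setminus N(s))<\alpha(U\setminus Q)\le\alpha(U)$, contrary to \eqref{eq:alpha}.

\medskip
A component of $G[U]$ with no neighbor in $S$ is a component of $G$. So Claim 1 with $Q=\emptyset$ shows that all components of $G[U]$ have at least $t$ vertices. By induction, $U=W_1\sqcup\dots\sqcup W_m$, where $m\ge0$ and the $W_i$ are $t$-cells of $G[U]$. By Lemma \ref{lem:cell}, $\alpha(U)=(t-1)m$. Each of the following faces has at least $(t-1)m$ vertices in $U$, and so meets each of $W_1,\dots,W_m$ in exactly $t-1$ vertices:
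\begin{enumerate}
\item[(F1)] a facet of $\Ind_t(G[U])$;
\item[(F2)] a facet $F$ of $\Ind_t(G)$ with $|F\cap W_0|\le t-1$.
\end{enumerate}

\medskip
\noindent\textbf{Claim 2.} For $i\ge1$, the set $W_i$ satisfies the hypothesis of Lemma \ref{lem:shape} in $G$.

\smallskip
\noindent\emph{Proof of Claim 2.} Let $Y\subseteq W_i$ be connected with $|Y|\le t-2$, and let $p\in N(Y)\setminus W_i$. It suffices to find a connected $(t-1)$-set $E\supseteq Y\cup\{p\}$ with $E\cap W_i=Y$, and a face $F\supseteq E$ of type (F1) or (F2). Indeed, $F$ then misses $W_i\cap N(Y\cup\{p\})$, while $|W_i\setminus F|=r(W_i)$.

If $p\in W_j$ with $j\ge1$, choose $E$ inside $Y\cup W_j$ and extend it to a face of type (F1).

Otherwise $p\in S$. Choose $E$ inside $Y\cup\{p\}\cup D$, and put $S'=S\setminus N[E]$. Let $\mathcal K$ be the set of components of $G[U\setminus N(p)]$ that have a neighbor in $S'$. Fix $K\in\mathcal K$ and $s\in S'\cap N(K)$, and put $Q=U\cap N(K)$. Then $Q\subseteq N(p)$, and $s$ is neither equal nor adjacent to $p$.

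We check that $Q\subseteq N(s)$. Suppose that $q\in Q$ is not adjacent to $s$. The only neighbor of $p$ in $K\cup\{q\}$ is $q$. So a shortest path from $p$ to $s$ with interior in $K\cup\{q\}$ has length at least three. Together with a shortest path from $p$ to $s$ with interior in $D$, it forms a hole, which is impossible.

Since $K$ is a component of $G[U\setminus Q]$, Claim 1 gives $|K|\ge t$. Since $s\notin N[E]$, the set $Q$ misses $E$. The connected set $Y\subseteq U$ thus misses $N(K)$, and it contains a neighbor of $p$, which is not in $K$. Hence $Y$ is separated from $K$. Neither $p$ nor any vertex of $D$ has a neighbor in $K$, so $E$ is separated from $K$. By Lemma \ref{lem:dom} applied to $K$ and $D$, there is a connected $(t-1)$-set $E_K\subseteq K$ with $S\cap N(K)\subseteq N(E_K)$.

The sets $E$ and $E_K$, for $K\in\mathcal K$, are pairwise separated. Let $F$ be a facet of $\Ind_t(G)$ containing all of them. A vertex of $F\cap S$ other than $p$ lies in $S'$ and in no $N(E_K)$, so it has no neighbor in $U\setminus N(p)$. Therefore $F\cap W_0$ is separated from $U\setminus N(p)$, and
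\[
|F\cap W_0|+\alpha(U\setminus N(p))\le\alpha(V).
\]
By \eqref{eq:alpha}, the facet $F$ is of type (F2). This proves Claim 2.

\medskip
\noindent\textbf{Claim 3.} For $i\ge1$, the set $W_i$ is a $t$-cell of $G$.

\smallskip
\noindent\emph{Proof of Claim 3.} By Lemma \ref{lem:shape}(ii), we must show that the ports of $W_i$ in $G$ are pairwise adjacent. Suppose that $z$ and $z'$ are distinct nonadjacent ports, with neighbors in the components $K$ and $K'$ of $G\setminus W_i$, respectively. By Lemma \ref{lem:shape}(iii), we have $z'\notin N(K)$ and $z\notin N(K')$, so $K\ne K'$. Both components are unions of sets $W_j$, and by symmetry we may assume that $K'\subseteq U$.

Choose a connected $(t-1)$-set $E'\subseteq K'\cup\{z'\}$ containing $z'$. Let $p\in K$ be a neighbor of $z$. If $p\in W_j$ with $j\ge1$, choose a connected $(t-1)$-set $E\subseteq W_j$ containing $p$. If $p\in S$, put $E=D_p$. In both cases $E\subseteq K$ and $z\in N(E)$. The sets $E$ and $E'$ are separated, so $E\cup E'$ is a face.

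In the first case this face lies in a face $F$ of type (F1). In the second case any facet $F$ of $\Ind_t(G)$ containing it has $F\cap W_0=D_p$, and so is of type (F2). But $F$ misses $z$ and the $r(W_i)$ neighbors of $z'$ in $W_i$. Hence $|F\cap W_i|\le t-2$, a contradiction. This proves Claim 3.

\medskip
It remains to treat $W_0$. By Claim 3 and Lemma \ref{lem:cell}, each $W_i$ with $i\ge1$ has $t-1$ vertices that are not ports in $G$. Together these form a face of size $\alpha(U)$ that is separated from $W_0$. So $\alpha(W_0)\le\alpha(V)-\alpha(U)=t-1$, and $W_0$ is $t$-complete. By purity, every facet of $\Ind_t(G)$ meets $W_0$ in exactly $t-1$ vertices.

Every neighbor of $W_0$ lies in some $W_j$ with $j\ge1$. We can therefore repeat the first case of the proof of Claim 2, and then the first case of the proof of Claim 3, with $W_0$ in place of $W_i$ and with facets of $\Ind_t(G)$ in place of faces of type (F1). The former shows that $W_0$ satisfies \eqref{eq:star}, and the latter shows that its ports are pairwise adjacent. By Lemma \ref{lem:shape}(ii), $W_0$ is a $t$-cell.
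\end{proof}

\begin{remark}
Let $G$ be connected and weakly chordal with at least $t$ vertices. Suppose that $t\ge5$, or that $t=4$ and $G$ is chordal. Then $J_t(G)$ is Cohen-Macaulay in exactly two situations: every $t$-set is connected, or $G$ arises from a connected graph by attaching a pendant path with $t-1$ new vertices at each vertex. For chordal $G$ and $t=3$, a cell with a port is a complete graph minus one edge, attached at one end of that edge. The case of trees with $t=3$ is covered by the classification of Cohen-Macaulay path ideals of trees in \cite{CGMPP}.
\end{remark}

\begin{corollary}\label{cor:gor}
Let $t\ge3$ and let $G$ be weakly chordal. Then $J_t(G)$ is Gorenstein if and only if it is a complete intersection, if and only if every component of $G$ has at most $t$ vertices.
\end{corollary}

\begin{proof}
If every component has at most $t$ vertices, the generators have disjoint supports. Then $J_t(G)$ is a complete intersection, and hence Gorenstein.

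Conversely, let $J_t(G)$ be Gorenstein, and discard the components with fewer than $t$ vertices. Every variable now divides a minimal generator, so $\Ind_t(G)$ is not a cone. A Gorenstein complex that is not a cone is a homology sphere \cite[Theorem II.5.1]{Sta}. In particular, each face of codimension one lies in exactly two facets.

By Theorem \ref{thm:CM}, $V(G)$ is a disjoint union of $t$-cells $W_1,\dots,W_m$. Fix $i$. Let $X$ consist of $t-2$ non-ports of $W_i$ and $t-1$ non-ports of every other cell. This is a face of codimension one, and each of the $r(W_i)+1$ vertices of $W_i\setminus X$ can be added to it. Hence $|W_i|=t$ for all $i$. So every cell with a port is a path whose only port is an end.

Suppose that an edge joins the ports $z\in W_i$ and $z'\in W_j$, where $i\ne j$. Replace $X\cap W_j$ by the connected $(t-1)$-subset of $W_j$ that contains $z'$. The result is again a face of codimension one. By Lemma \ref{lem:cell}, a facet containing it adds one of the two vertices of $W_i\setminus X$. One of these is $z$, which cannot be added. So the face lies in only one facet, a contradiction. Thus the cells are the components of $G$, and each has $t$ vertices.
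\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

One might hope to extend Theorem \ref{thm:reg} to powers. Ghosh and Selvaraja \cite[Section 1]{GS} asked whether all powers of a connected ideal with a linear resolution have linear resolutions. The answer is negative for every $t\ge3$, even for chordal graphs.

\begin{example}
Let $t\ge3$. Let $G$ consist of three paths $x_1\cdots x_t$, $y_1\cdots y_t$ and $z_1\cdots z_t$, together with a triangle on $x_1,y_1,z_1$. This graph is chordal. Every connected $t$-set meets the triangle, so $\nu_t(G)=1$ and $J=J_t(G)$ has a linear resolution.

A connected $t$-set is a union of initial segments of the three paths. If two such sets are disjoint, they use different paths, so one of them is a whole path. The facets of $\Omega(J^2)$ are therefore the $t$-sets that are unions of final segments of at most two paths. Thus $\Omega(J^2)=\Omega_{xy}\cup\Omega_{yz}\cup\Omega_{zx}$, where $\Omega_{xy}$ is generated by the sets of $t$ consecutive terms of
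\[
x_1,\dots,x_t,y_t,\dots,y_1,
\]
and the other two are defined in the same way. These three complexes are contractible, any two meet in a simplex, and no vertex lies in all three. By the nerve theorem, $\Omega(J^2)\simeq S^1$. Now \eqref{eq:koszul} gives $\reg(R/J^2)\ge3t-3>2t-1$, so the resolution of $J^2$ is not linear.
\end{example}

Corollary \ref{cor:converse} concerns all values of $t$ together. For a single $t$, our hypothesis is sufficient but not necessary. For instance, the prism is not $3$-weakly chordal, although its proper induced subgraphs are. It satisfies the regularity formula for $t=3$ by Proposition \ref{prop:gapfree}. An edge joining its two triangles is a facet of $\Ind_3$, so the big height is $4$, which is the largest possible projective dimension for square-free cubics in six variables.

\begin{question}
For a fixed $t\ge3$, which graphs have the property that both formulas hold for all their induced subgraphs?
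\end{question}

Corollary \ref{cor:unmixed} holds for all $t$-weakly chordal graphs, but the proof of Theorem \ref{thm:CM} uses co-pairs and the absence of holes and prisms.

\begin{question}
Let $t\ge4$ and let $G$ be a connected $t$-weakly chordal graph with at least $t$ vertices. If $J_t(G)$ is unmixed, is $V(G)$ a disjoint union of $t$-complete sets, each of which meets every facet of $\Ind_t(G)$ in $t-1$ vertices?
\end{question}

\end{document}
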